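# A short proof of global regularity and exponential convergence for Navier–Stokes flows on surfaces with slip boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Simonett and Wilke proved that on a compact surface with Navier boundary conditions, every Navier–Stokes flow with $L^2$ data is global and converges exponentially in $W^{2,q}$ to a Killing field. We prove this from one energy estimate, the inverse function theorem and the $L^2$ theory of the scalar Laplacian. The proof gives convergence in every Sobolev norm, at the optimal rate. An independent last section gives a short proof of their $H^\infty$-calculus theorem in all dimensions.

## 1. Results and background

Let $M$ be a smooth, compact, connected, oriented Riemannian manifold with boundary $\Sigma\neq\emptyset$ and outer unit normal $\nu$. Fix $\mu>0$ and $\alpha\ge0$, and put $Du=\frac12(\nabla u+\nabla u^{\mathsf T})$. The equations are

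$$
\begin{aligned}
\partial_tu+\nabla_uu-2\mu\operatorname{div}Du+\nabla\pi&=0,&\operatorname{div}u&=0&&\text{in }M,\\
\alpha u+2(Du\,\nu)_{\tan}&=0,&u\cdot\nu&=0&&\text{on }\Sigma.
\end{aligned}\tag{1}
$$

Write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Sigma$ for the $L^2$ pairings, and $\|\cdot\|_k$ for the norm of $H^k=W^{k,2}$. Let $H$ be the space of $L^2$ vector fields orthogonal to all gradients, and let $P$ be the orthogonal projection onto $H$. Put

$$V=H\cap H^1=\{u\in H^1:\operatorname{div}u=0,\ u\cdot\nu=0\},\qquad E_T=L^2(0,T;V)\cap H^1(0,T;V').$$

Define $A:V\to V'$ and $B:V\times V\to V'$ (the latter for $\dim M=2$) by

$$\langle Au,v\rangle=a(u,v):=2\mu(Du,Dv)+\alpha\mu(u,v)_\Sigma,\qquad \langle B(u,v),w\rangle=(\nabla_uv,w).$$

The weak form of (1) is

$$u'+Au+B(u,u)=0,\qquad u(0)=u_0.\tag{2}$$

Let $\mathcal E=\{z\in V:a(z,z)=0\}$. It consists of the Killing fields tangent to $\Sigma$, which must also vanish on $\Sigma$ if $\alpha>0$. Let $\lambda$ be the smallest positive eigenvalue of $A$; see Section 2.

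**Theorem 1.** *Let $\dim M=2$ and $u_0\in H$.*

**(a)** *For every $T>0$, problem (2) has exactly one solution $u\in E_T\subset C([0,T];H)$. It depends smoothly on $u_0$.*

**(b)** *For every $k$, the flow $\Phi(t,u_0)=u(t)$ is a $C^\infty$ map from $(0,\infty)\times H$ to $H^k$. For $t>0$, $u$ solves (1) classically.*

**(c)** *The set of equilibria is $\mathcal E$. If $u_*$ is the $L^2$-orthogonal projection of $u_0$ onto $\mathcal E$, then for every $k$*

$$\|u(t)-u_*\|_0\le e^{-\lambda t}\|u_0-u_*\|_0\quad(t\ge0),\qquad \|u(t)-u_*\|_k\le C(k,u_0)\,e^{-\lambda t}\quad(t\ge1).$$

Since $H^3\subset W^{2,q}$ for all $q<\infty$, part (b) gives

$$u\in W^{1,p}_{\rm loc}((0,\infty);L^q)\cap L^p_{\rm loc}((0,\infty);W^{2,q})\qquad(1<p,q<\infty),$$

and part (c) gives exponential convergence in $W^{2,q}$. Thus Theorem 1 contains the whole of the main theorem [SSW, Theorem 6.6].

### Previous proofs

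The proof in [SSW] has four stages:

1. It establishes a bounded $H^\infty$-calculus in $L^q$ by localization, through an auxiliary perfect-slip problem and an extrapolation scale.
2. It identifies the relevant interpolation spaces.
3. It applies time-weighted maximal regularity in critical Besov spaces, together with a continuation criterion.
4. It proves decay in $L^2$ and, for the upgrade to $W^{2,q}$, refers to the argument of Simonett and Wilke for closed surfaces [SW].

I know of no other proof of the full statement. Parts of it have variational proofs. Priebe [Pr] treats manifolds with boundary, mainly in the stationary case. Global well-posedness in planar domains is due to Clopeau, Mikelić and Robert [CMR] and to Kelliher [Ke]. For domains in $\mathbb R^3$, the paper [KLLNT] constructs weak solutions by Galerkin approximation and proves their exponential convergence in $L^2$ to rest or to a rigid rotation.

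### What is new

None of the machinery in stages 1–3 is needed. One linear estimate shows that the time-rescaled Navier–Stokes map is a global diffeomorphism of the energy space. This yields existence, uniqueness and smoothness in $(t,u_0)$ together. Decay in strong norms then follows from decay in $L^2$, because the time-one map is locally Lipschitz from $H$ to $H^k$.

Compared with the Galerkin approach, there is no approximation of the nonlinear equation, no compactness in time and no higher-order energy estimate. The conclusion is also stronger than that of [SSW]: it covers all $k$ and identifies the rate, which is optimal.

The individual devices are classical. The energy estimate is that of Ladyzhenskaya and Lions–Prodi (see [Te]). The vorticity form of the boundary condition is used in [CMR, Ke]. The inverse function theorem is applied to parabolic and Navier–Stokes maps in [Ku, ST]. Time rescaling is the parameter trick of Masuda and Angenent (see [An]). Conservation of the Killing components is used in [SW, SSW, KLLNT]. The contribution here is to arrange them into a short, complete proof.

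Sections 2–4 prove Theorem 1. Section 5, which they do not use, reproves the main linear result [SSW, Theorem 2.1]. In [SSW], critical-space well-posedness and local stability in higher dimensions are deduced from that result by abstract theory. I do not reprove those deductions.

### Standard facts used for Theorem 1

We use the spectral theorem, the method of continuity, the inverse function theorem, the Riesz–Thorin theorem and the following facts.

* The Sobolev and Rellich theorems, and Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C\|u\|_0\|u\|_1$ on surfaces.
* For scalar functions, $\Delta:H^{k+2}\cap H^1_0\to H^k$ is an isomorphism for $k\ge0$. The same gain of two derivatives holds locally, and for the Neumann problem [Ta, Chapter 5]. In particular $P$ preserves each $H^k$, so $V$ is dense in $H$.
* The space $E_T$ embeds in $C([0,T];H)$, and $\frac{d}{dt}\|w\|_0^2=2\langle w',w\rangle$ for $w\in E_T$ [Te, Chapter III, Lemma 1.2].

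Replacing $u(t)$ by $\mu^{-1}u(t/\mu)$, we assume from now on that $\mu=1$.

## 2. The Stokes operator

Let $\mathsf WX=\nabla_X\nu$ be the shape operator of $\Sigma$. For smooth fields, the definition of the Ricci tensor gives

$$\operatorname{div}(\nabla_uv-u\operatorname{div}v)=\operatorname{tr}(\nabla u\nabla v)+\operatorname{Ric}(u,v)-\operatorname{div}u\operatorname{div}v.$$

If $u$ and $v$ are tangent to $\Sigma$, then $\nabla_uv\cdot\nu=-\mathsf Wu\cdot v$ on $\Sigma$. Hence

$$\int_M\operatorname{tr}(\nabla u\nabla v)=(\operatorname{div}u,\operatorname{div}v)-(\operatorname{Ric}u,v)-(\mathsf Wu,v)_\Sigma .$$

By density this holds for tangent fields $u\in W^{1,q}$ and $v\in W^{1,q'}$, where $1/q+1/q'=1$. Since $2Du\cdot Dv=\nabla u\cdot\nabla v+\operatorname{tr}(\nabla u\nabla v)$, divergence-free tangent fields satisfy

$$a(u,v)=(\nabla u,\nabla v)-(\operatorname{Ric}u,v)+((\alpha-\mathsf W)u,v)_\Sigma.\tag{3}$$

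This is the form that defines the weak Stokes operator in [SSW], so (2) is their weak equation.

If $N$ is a smooth extension of $\nu$, then $\|u\|_{L^2(\Sigma)}^2=\int_M\operatorname{div}(|u|^2N)\le C\|u\|_0\|u\|_1$. With (3), this gives Korn's inequality

$$\|u\|_1^2\le C\big(a(u,u)+\|u\|_0^2\big),\qquad u\in V.\tag{4}$$

The embedding $V\subset H$ is compact. Thus $H$ has an orthonormal basis of fields $e_j\in V$ with $Ae_j=\lambda_je_j$ and $0\le\lambda_j\to\infty$. In particular $\mathcal E=\ker A$ is finite-dimensional, and

$$a(v,v)\ge\lambda\|v\|_0^2\qquad\text{for }v\in V,\ v\perp\mathcal E.\tag{5}$$

**Until the end of Section 4, $\dim M=2$.** Let $J$ be rotation by $\pi/2$, and put $\tau=J\nu$ and $\operatorname{curl}u=-\operatorname{div}Ju$. Now $\operatorname{Ric}$ and $\mathsf W$ are multiplication by functions $K$ and $\kappa$. The identity $2Du\cdot Dv=\operatorname{curl}u\operatorname{curl}v+2\operatorname{tr}(\nabla u\nabla v)$ gives

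$$a(u,v)=(\operatorname{curl}u,\operatorname{curl}v)-2(Ku,v)+((\alpha-2\kappa)u,v)_\Sigma,\qquad u,v\in V.\tag{6}$$

For any vector field $f\in L^{4/3}$, define $Rf\in V$ by

$$(Rf,v)+a(Rf,v)=(f,v)\qquad\text{for all }v\in V.$$

By (4) and $V\subset L^4$, the operator $R:L^{4/3}\to V$ is well defined and bounded.

**Lemma 2.** *$R$ is bounded from $H^k$ to $H^{k+2}$ for every integer $k\ge0$, and from $L^{8/5}$ to $W^{1,8/3}$.*

*Proof.* Let $f\in H^k$, $u=Rf$ and $\omega=\operatorname{curl}u$. Choose a smooth field $Z$ equal to $(\alpha-2\kappa)\tau$ on $\Sigma$, and put

$$h=Z\cdot u,\qquad F=\nabla h+J\big(f+(2K-1)u\big).$$

For $\varphi\in H^2\cap H^1_0$, the field $v=J\nabla\varphi$ lies in $V$. It satisfies $\operatorname{curl}v=\Delta\varphi$ and $v\cdot\tau=\partial_\nu\varphi$. Test the equation for $u$ with $v$. Using (6) and Green's formula $(h,\partial_\nu\varphi)_\Sigma=(h,\Delta\varphi)+(\nabla h,\nabla\varphi)$, we get

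$$(\omega+h,\Delta\varphi)=-(F,\nabla\varphi).$$

The weak solution $\zeta\in H^1_0$ of $\Delta\zeta=\operatorname{div}F$ also satisfies $(\zeta,\Delta\varphi)=-(F,\nabla\varphi)$. Since $\Delta\varphi$ ranges over all of $L^2$, we conclude that $\omega=\zeta-h$.

Suppose $u\in H^{j+1}$ with $0\le j\le k$, as is the case for $j=0$. Then $F\in H^j$, so $\zeta\in H^{j+1}$ and $\omega\in H^{j+1}$. On a coordinate disc or half-disc, $\operatorname{div}u=0$ gives $u=J\nabla\psi$ with $\Delta\psi=\omega$. On a half-disc we may take $\psi=0$ along $\Sigma$, because $u\cdot\nu=0$. Local Dirichlet regularity gives $\psi\in H^{j+3}$ on smaller discs and half-discs. Hence $u\in H^{j+2}$.

By induction $u\in H^{k+2}$, and the closed graph theorem gives boundedness.

Finally, $\nabla R$ maps $L^{4/3}$ to $L^2$, and $L^2$ to $H^1\subset L^4$. By Riesz–Thorin, applied in a measurable orthonormal frame, it maps $L^{8/5}$ to $L^{8/3}$. ∎

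## 3. The Navier–Stokes map is a diffeomorphism

Put $E=E_1$ and $Y=L^2(0,1;V')\times H$, and write

$$[w]=\sup_{0\le t\le1}\|w(t)\|_0+\|w\|_{L^2(0,1;V)}\le C\|w\|_E .$$

For $u,v,w\in V$, integration by parts gives

$$(\nabla_uv,w)=-(\nabla_uw,v),\qquad\text{and so}\qquad(\nabla_uw,w)=0.\tag{7}$$

Thus $\|B(u,v)\|_{V'}\le\|u\|_{L^4}\|v\|_{L^4}$. Ladyzhenskaya's inequality then yields

$$\|B(u,v)\|_{L^2(0,1;V')}\le C[u][v],\qquad u,v\in E.\tag{8}$$

For $s>0$ and $u,v\in E$, we therefore have a bounded linear map $\mathcal L_{u,v}:E\to Y$,

$$\mathcal L_{u,v}w=\Big(w'+s\big(Aw+B(u,w)+B(w,v)\big),\ w(0)\Big).$$

**Lemma 3.** *$\mathcal L_{u,v}$ is an isomorphism, and*

$$[w]\le C\|\mathcal L_{u,v}w\|_Y,\qquad\|w\|_E\le C(1+[u])\|\mathcal L_{u,v}w\|_Y.\tag{9}$$

*Here $C$ depends only on $M$, $\alpha$, $s$ and an upper bound for $[v]$.*

*Proof.* Let $\mathcal L_{u,v}w=(f,w_0)$. Test with $w$. By (7) and Ladyzhenskaya's inequality,

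$$\tfrac12\tfrac d{dt}\|w\|_0^2+s\,a(w,w)=\langle f,w\rangle-s(\nabla_wv,w)\le\big(\|f\|_{V'}+Cs\|v\|_1\|w\|_0\big)\|w\|_1 .$$

By (4) and Young's inequality, there is $c>0$ such that

$$\tfrac d{dt}\|w\|_0^2+c\|w\|_1^2\le C\|f\|_{V'}^2+C(1+\|v\|_1^2)\|w\|_0^2 .$$

Gronwall's lemma gives the first estimate in (9). The equation for $w'$ and (8) then give the second.

In particular, $\mathcal L_{0,0}$ has closed range. Its range is also dense, since for data involving finitely many $e_j$ the equation reduces to scalar linear ODEs. So $\mathcal L_{0,0}$ is an isomorphism. The estimates (9) hold uniformly for $\mathcal L_{\theta u,\theta v}$ with $0\le\theta\le1$, and the method of continuity finishes the proof. ∎

Define

$$\mathcal N_s(u)=\big(u'+s(Au+B(u,u)),\ u(0)\big).$$

**Proposition 4.** *The map $(s,u)\mapsto(s,\mathcal N_s(u))$ is a $C^\infty$ diffeomorphism of $(0,\infty)\times E$ onto $(0,\infty)\times Y$.*

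*Proof.* By (8) the map is a continuous polynomial, hence smooth. For fixed $s$,

$$\mathcal N_s(u)=\mathcal L_{u,0}u,\qquad \mathcal N_s(u)-\mathcal N_s(v)=\mathcal L_{u,v}(u-v),\qquad d\mathcal N_s(u)=\mathcal L_{u,u}.$$

By Lemma 3 and the second identity, $\mathcal N_s$ is injective. By the third identity and the inverse function theorem, its range is open.

The range is also closed. Suppose that $\mathcal N_s(u_j)$ converges in $Y$. The first identity and (9) bound first $[u_j]$ and then $\|u_j\|_E$. The second identity and (9) now give

$$\|u_i-u_j\|_E\le C\|\mathcal N_s(u_i)-\mathcal N_s(u_j)\|_Y,$$

so $u_j$ converges in $E$.

Since $Y$ is connected, $\mathcal N_s$ is onto. The map in the statement is therefore a smooth bijection. Its derivative is triangular with invertible diagonal entries, so its inverse is smooth. ∎

## 4. Proof of Theorem 1

**(a)** A field $u\in E_T$ solves (2) if and only if $\mathcal N_T\big(u(T\,\cdot)\big)=(0,u_0)$. So (a) follows from Proposition 4. By uniqueness, the solutions for different $T$ agree on their common interval, and $u(t+1)=\Phi(1,u(t))$.

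**(b)** By Proposition 4,

$$\int_0^Tu(t)\,dt=T\int_0^1\mathcal N_T^{-1}(0,u_0)(t)\,dt$$

is a smooth $V$-valued function of $(T,u_0)\in(0,\infty)\times H$. Its $T$-derivative is $u(T)$, because $u$ is continuous in $H$. Hence $\Phi$ is smooth with values in $V$.

Equation (2) now holds at every $t>0$ and reads

$$\Phi=RG,\qquad G=\Phi-\partial_t\Phi-\nabla_\Phi\Phi .$$

By the Hölder and Sobolev inequalities, $(u,v)\mapsto\nabla_uv$ is a bounded bilinear map from each space in the first column below to the space in the second. Lemma 2 leads from the second column to the third.

| If $\Phi$ is smooth into | then $G$ is smooth into | and $\Phi=RG$ is smooth into |
|---|---|---|
| $H^1\subset L^8$ | $L^{8/5}$ | $W^{1,8/3}$ |
| $W^{1,8/3}\subset L^\infty$ | $L^2$ | $H^2$ |
| $H^k$, $k\ge2$ | $H^{k-1}$ | $H^{k+1}$ |

So $\Phi$ is smooth into every $H^k$.

To recover (1), fix $t>0$ and put $f=\partial_tu+\nabla_uu-2\operatorname{div}Du$. Integrating by parts in (2) gives

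$$(f,v)+(\alpha u+2Du\,\nu,v)_\Sigma=0\qquad\text{for all }v\in V.$$

Let $r$ be the distance to $\Sigma$. Take $\eta\in C^\infty(\Sigma)$, and $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=0$ and $\chi'(0)=-1$. The fields $v_\varepsilon=J\nabla(\varepsilon\chi(r/\varepsilon)\eta)\in V$ have trace $\eta\tau$ and tend to $0$ in $L^2$ as $\varepsilon\to0$. Testing with them gives the boundary condition. Then $Pf=0$, so $f=-\nabla\pi$ for a smooth function $\pi$.

**(c)** Let $z\in\mathcal E$. Then $Az=0$ and $\nabla z$ is skew. Together with (7), this gives for all $v\in V$

$$\langle B(z,z),v\rangle=-(\nabla_vz,z)=0,\qquad\langle B(v,v),z\rangle=-(\nabla_vz,v)=0.\tag{10}$$

By the first identity, $z$ is an equilibrium. Conversely, testing the equation of an equilibrium $z$ with $z$ gives $a(z,z)=0$.

By the second identity, $(u(t),z)$ is constant in $t$ for each $z\in\mathcal E$. Hence $w=u-u_*$ stays orthogonal to $\mathcal E$. By (7) and (10), $\langle B(u,u),w\rangle=0$. Testing (2) with $w$ and using (5), we obtain

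$$\tfrac12\tfrac d{dt}\|w\|_0^2=-a(w,w)\le-\lambda\|w\|_0^2 .$$

This proves the $L^2$ estimate.

By (b), the map $\Phi(1,\cdot):H\to H^k$ is Lipschitz near its fixed point $u_*$. So for all large $t$,

$$\|u(t+1)-u_*\|_k=\|\Phi(1,u(t))-\Phi(1,u_*)\|_k\le C\|u(t)-u_*\|_0\le Ce^{-\lambda t}.$$

On the remaining compact part of $[1,\infty)$, $u$ is bounded in $H^k$ by (b). ∎

**Remark (the rate is optimal).** Let $Ae=\lambda e$ with $\|e\|_0=1$. The field $e$ is smooth by Lemma 2. For $u_0=\varepsilon e$ we have $u_*=0$, and $y=(u,e)$ satisfies

$$|y'+\lambda y|=|(\nabla_ue,u)|\le C\varepsilon^2\exp(-2\lambda t).$$

Thus $\exp(\lambda t)\,y(t)\ge\varepsilon-C\varepsilon^2/\lambda$, which is positive for small $\varepsilon>0$.

**Remark (friction brings the fluid to rest).** Let $\alpha>0$ and $z\in\mathcal E$. By (b), $z$ is smooth. On $\Sigma$ we have $z=0$, so the skew map $\nabla z$ annihilates $\tau$ and therefore vanishes there. For a Killing field, $\nabla_X\nabla z=\operatorname{Riem}(X,z)$. So $(z,\nabla z)$ solves a linear ODE along every curve, and $z=0$.

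## 5. The $H^\infty$-calculus in every dimension

Now let $\dim M\ge2$ and $1<q<\infty$. Spaces are complexified, pairings are bilinear, and vector fields are identified with 1-forms.

By the $L^q$ Hodge decomposition [ISS], $P$ is bounded on $L^q$. Its range $X_q$ is the annihilator of the gradients, and $X_q'=X_{q'}$. Let $W^{1,q}_{\tan}$ be the space of $W^{1,q}$ fields with $u\cdot\nu=0$, and put

$$V_q=W^{1,q}\cap X_q,\qquad\mathcal D_q=\{u\in W^{2,q}:\ u\cdot\nu=0,\ \alpha u+2(Du\,\nu)_{\tan}=0\}.$$

By the Weitzenböck formula,

$$\mathcal Su:=-2\operatorname{div}Du=\delta du-2\nabla\operatorname{div}u-2\operatorname{Ric}u .$$

The strong Stokes operator is $A_q=P\mathcal S$ in $X_q$, with domain $\mathcal D_q\cap X_q$. The weak Stokes operator is $A_q^{\rm w}u=a(u,\cdot)$ in $(V_{q'})'$, with domain $V_q$.

Say that $T$ is *of class* $\mathcal H$ if, for all large real $\gamma$, the operator $\gamma+T$ is invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/2$.

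**Theorem 5** ([SSW, Theorem 2.1]). *The operators $A_q$ and $A_q^{\rm w}$ are of class $\mathcal H$.*

We use two published results. Neither involves a boundary or a pressure.

* **(F1)** [AHS] On a vector bundle over a closed manifold, consider a second-order differential operator with Lipschitz coefficients and positive scalar principal symbol. With domain $W^{2,q}$, it is of class $\mathcal H$ in $L^q$.
* **(F2)** [PS, Theorem 3.3.7 and Corollary 3.3.15] If $T$ is of class $\mathcal H$ in $X$, then $\operatorname{dom}(\gamma+T)^{1/2}=[X,\operatorname{dom}T]_{1/2}$ for large $\gamma$. If $C$ is bounded from this space to $X$, then $T+C$ is of class $\mathcal H$.

The class $\mathcal H$ is preserved by similarity. It is also preserved by restriction to a closed subspace that is invariant under $(\gamma+T)^{-1}$ for all large $\gamma$. Indeed, by analytic continuation, such a subspace is invariant under all resolvents in the Cauchy integrals that define the calculus.

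*Proof of Theorem 5.*

**Step 1: remove the boundary by reflection.** In a geodesic collar the metric is $dr^2+g_r$, and $\nu=-\partial_r$. Write $u=u^i\partial_i+u^r\partial_r$. Since $2Du$ is the Lie derivative of the metric along $u$,

$$2Du(\partial_r,\partial_i)=g_{ij}\partial_ru^j+\partial_iu^r .$$

The boundary conditions are therefore exactly

$$u^r=0,\qquad\partial_ru^i=\alpha u^i\qquad\text{at }r=0.$$

Let $\widetilde M$ be the double of $M$, with the smooth structure given by this collar. Choose $\rho\in C^\infty(M)$ equal to $r$ near $\Sigma$. Let $Uu$ be the reflection-invariant extension of $e^{-\alpha\rho}u$ to $\widetilde M$. Its tangential components are even in $r$, and its normal component is odd.

Matching traces at $r=0$ shows that $U$ maps $L^q$, $W^{1,q}_{\tan}$ and $\mathcal D_q$ isomorphically onto the invariant fields in $L^q(\widetilde M)$, $W^{1,q}(\widetilde M)$ and $W^{2,q}(\widetilde M)$, respectively. Averaging over the reflection projects onto the invariant fields in all three spaces. Hence

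$$[L^q,\mathcal D_q]_{1/2}=W^{1,q}_{\tan}.\tag{11}$$

The doubled metric $\tilde g=dr^2+g_{|r|}$ is Lipschitz. Let $\hat\nabla$ be the connection of any smooth reflection-invariant metric on $\widetilde M$. The operator $\widetilde T=-\operatorname{tr}_{\tilde g}\hat\nabla^2$ commutes with the reflection and is of class $\mathcal H$ by (F1). So $U^{-1}\widetilde TU$, with domain $\mathcal D_q$, is of class $\mathcal H$. It differs from the Hodge Laplacian by a first-order differential operator. By (F2) and (11),

$$\delta d+d\delta+C\text{ on }\mathcal D_q\text{ is of class }\mathcal H\text{ for every bounded }C:W^{1,q}\to L^q.\tag{12}$$

**Step 2: the pressure is of first order.** Following the idea of the extended Stokes operator (see [LLP] for no-slip conditions), put

$$Tu=P\mathcal Su-\nabla\operatorname{div}u,\qquad u\in\mathcal D_q .$$

For tangent $u$ we have $(\nabla u^{\mathsf T}\nu)_{\tan}=-\mathsf Wu$. Hence every $u\in\mathcal D_q$ satisfies

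$$\iota_\nu du=2(Du\,\nu)_{\tan}+2\mathsf Wu=(2\mathsf W-\alpha)u\qquad\text{on }\Sigma.$$

Choose a smooth bundle map $\beta$ from 1-forms to 2-forms with $\beta u=\nu\wedge(2\mathsf W-\alpha)u_{\tan}$ on $\Sigma$. Then $\iota_\nu(du-\beta u)=0$. By Green's formula and $d^2=0$, the field $\delta(du-\beta u)$ annihilates gradients, so it is fixed by $P$. It follows that

$$Tu=(\delta d+d\delta)u-(I-P)\delta(\beta u)-2P\operatorname{Ric}u .$$

By (12), $T$ is of class $\mathcal H$.

Suppose $\gamma>0$ and $(\gamma+T)u\in X_q$. Pair this field with $\nabla\varphi$, where $\varphi$ is smooth and $\partial_\nu\varphi=0$. We obtain $(\operatorname{div}u,(\gamma-\Delta)\varphi)=0$. Every smooth function has the form $(\gamma-\Delta)\varphi$, so $\operatorname{div}u=0$ and $u\in X_q$.

Thus $X_q$ is invariant under $(\gamma+T)^{-1}$. The restriction of $T$ to $X_q$ is $A_q$, which is therefore of class $\mathcal H$.

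**Step 3: the weak operator is similar to the strong one.** Fix a large $\gamma$. Green's formula gives

$$(\mathcal Su,v)=a(u,v)\qquad\text{for }u\in\mathcal D_q,\ v\in W^{1,q'}_{\tan}.$$

Hence $(\gamma+A_q)^{-1}$ and $(\gamma+A_{q'})^{-1}$ are transposes of each other.

As in [Am] and [SSW], consider the projection $Q=(\gamma+A_q)^{-1}P(\gamma+\mathcal S)$ of $\mathcal D_q$ onto $\operatorname{dom}A_q$. For $f\in X_{q'}$,

$$|(Qu,f)|=\big|\big(u,(\gamma+\mathcal S)(\gamma+A_{q'})^{-1}f\big)\big|\le C\|u\|_{L^q}\|f\|_{L^{q'}} .$$

So $Q$ extends by density to a bounded projection of $L^q$ onto $X_q$. Interpolating with this projection and using (11) gives $[X_q,\operatorname{dom}A_q]_{1/2}=V_q$. By (F2), $\Lambda_q=(\gamma+A_q)^{1/2}$ is an isomorphism from $V_q$ to $X_q$.

The transpose $\Gamma:X_q\to(V_{q'})'$ of $\Lambda_{q'}$ is then an isomorphism that extends $\Lambda_q$. For $v\in V_{q'}$, the identity

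$$\gamma(u,v)+a(u,v)=(\Lambda_qu,\Lambda_{q'}v)$$

holds for $u\in\operatorname{dom}A_q$, and by density for $u\in V_q$. Since $\Gamma(\operatorname{dom}A_q)=V_q$, we conclude that

$$\gamma+A_q^{\rm w}=\Gamma\Lambda_q=\Gamma(\gamma+A_q)\Gamma^{-1}.$$

Thus $A_q^{\rm w}$ is of class $\mathcal H$. ∎
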